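\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand\heading[1]{\vspace{5pt}\noindent{\bf #1.}}

\title{Near-bipartiteness at odd girth linear in the treewidth or the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph of treewidth $t$ with no odd cycle shorter than $100kt$ has a homomorphism to the cycle of length $2k+1$. The same holds for a graph of orientable genus $g$ with no odd cycle shorter than $2000k(g+1)$. In particular, odd girth linear in either parameter forces $3$-colorability. Both bounds are optimal up to an absolute constant factor.

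For treewidth, the statement was known with a bound growing faster than exponentially in $t$. For surfaces, earlier results treat low genus or require all non-contractible cycles to be long. The difficulty is that short even cycles are unrestricted. A homomorphism to an odd cycle is described locally by a height function, and the even cycles constrain the ways in which such descriptions can be joined. We show that these constraints can be confined to a region too small to contain an odd cycle.
\end{abstract}

\section{Introduction}

We study colorings of finite graphs which have no short odd cycles. The \emph{odd girth} of a graph is the length of its shortest odd cycle, and is infinite if the graph is bipartite. A \emph{homomorphism} from $G$ to the cycle $C_{2k+1}$ is a map between their vertex sets which takes edges to edges. For $k=1$ this is a proper $3$-coloring. In general it exists exactly when the circular chromatic number of $G$ is at most $2+1/k$, so it expresses that $G$ is close to being bipartite.

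Large odd girth is necessary for such a homomorphism, but in general it is not sufficient. It does suffice for graphs of bounded treewidth \cite{KKSS}. Our main theorem determines the order of the odd girth which is needed.

\begin{theorem}\label{thm:tw}
Let $k,t\ge1$. Every graph of treewidth at most $t$ and odd girth at least $100kt$ has a homomorphism to $C_{2k+1}$.
\end{theorem}

Our second theorem does the same for orientable surfaces. It makes no assumption on the faces or on the non-contractible cycles of the embedding.

\begin{theorem}\label{thm:genus}
Let $k\ge1$ and $g,a\ge0$. Suppose that $G$ can be embedded in the orientable surface of genus $g$ after deleting at most $a$ vertices. If $G$ has odd girth at least $2000k(g+a+1)$ then it has a homomorphism to $C_{2k+1}$.
\end{theorem}

Thus a graph of odd girth $N$ which is not $3$-colorable has both treewidth and orientable genus at least of order $N$.

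\subsection{Relation with height functions}

Throughout the paper $q:=2k+1$. A \emph{phase function} on $G$ is a map $\varphi\colon V(G)\to\R/2q\Z$ such that
\begin{equation}\label{eq:phase}
\varphi(v)-\varphi(u)\in q+[-1,1]\pmod{2q}\qquad\text{for every edge }uv .
\end{equation}
A phase function exists if and only if $G$ has a homomorphism to $C_{2k+1}$ (Lemma~\ref{lem:phase}).

Suppose that $\sigma$ is a proper coloring of $G$ with the colors $0,1$ and that $h$ is a $1$-Lipschitz function, which we regard as a height. Then $h+q\sigma$ is a phase function. On a non-bipartite graph such a description is available only locally. We shall ask for it on a region whose extent is dictated by the heights themselves. Write $d$ for the graph distance in $G$ and $B(u,r)$ for the set of vertices within distance $r$ of $u$.

\begin{defin}\label{def:tame}
Let $S\subseteq V(G)$ and $\varphi\colon S\to\Z/2q\Z$. A \emph{height function} for $\varphi$ is a pair $(h,\sigma)$ with the following properties.
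\begin{enumerate}
\item $h\colon S\to\Z$ satisfies $|h(u)-h(v)|\le d(u,v)$ for all $u,v\in S$.
\item $\sigma$ is a proper coloring, with the colors $0,1$, of the subgraph induced by
\[
W(h):=\bigcup_{u\in S}B\big(u,|h(u)|+q\big).
\]
\item $\varphi(u)\equiv h(u)+q\sigma(u)\pmod{2q}$ for all $u\in S$.
\end{enumerate}
We call $\varphi$ \emph{tame} if it has a height function.
\end{defin}

The empty map is tame, and a restriction of a tame map is tame. A tame map satisfies \eqref{eq:phase} on the edges inside its domain. The substance of Theorem~\ref{thm:tw} is that tame maps can also be extended.

\begin{theorem}\label{thm:extend}
Let $G$ be any graph of odd girth greater than $(16q+1)(t+1)$. Let $S$ be a set of at most $t$ vertices and let $x\notin S$ be a vertex. Then every tame map on $S$ extends to a tame map on $S\cup\{x\}$.
\end{theorem}

Theorem~\ref{thm:tw} is deduced in Section~\ref{sec:deduce}. Section~\ref{sec:prelim} reduces Theorem~\ref{thm:genus} to a statement on signed graphs and outlines both proofs. Theorem~\ref{thm:extend} is proved in Section~\ref{sec:extend}, and the statement on signed graphs in Sections~\ref{sec:cut} and~\ref{sec:surface}.

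\subsection{Remarks and extensions}

The dependence on each of $k,t,g$ and $a$ is best possible, as a single family of examples shows.

\begin{propos}\label{prop:lower}
For every $k\ge1$ and every odd $m\ge3$ there is a graph of odd girth at least $km/4$ with no homomorphism to $C_{2k+1}$, which has treewidth less than $2m$, has orientable genus at most $m$, and becomes planar after deleting $m$ vertices.
\end{propos}

The proof is in Section~\ref{sec:opt}. Orientability cannot be omitted from Theorem~\ref{thm:genus}, since the projective plane carries $4$-chromatic graphs of arbitrarily large odd girth \cite{Youngs}.

Theorem~\ref{thm:extend} does not mention treewidth. It provides a winning strategy for the Duplicator in the existential $(t+1)$-pebble game from $G$ to $C_{2k+1}$ (see \cite{DKV} for this game and its connection with treewidth). Consequently, the local consistency algorithm which examines $t+1$ vertices at a time never refutes the $3$-colorability of a graph of odd girth greater than $49(t+1)$.

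\subsection{Background and related works}

Ne\v{s}et\v{r}il and Zhu \cite{NZ} showed that graphs of bounded treewidth and large \emph{girth} are nearly bipartite. Galluccio, Goddyn and Hell \cite{GGH} extended this to every proper minor-closed class. Such graphs are sparse, whereas a bound on the odd girth allows dense bipartite parts. For odd girth, Pan and Zhu \cite{PZ} treated series-parallel graphs, which is the case $t=2$.

The work closest to Theorem~\ref{thm:tw} is that of Kostochka, Kr\'al', Sereni and Stiebitz \cite{KKSS}, who proved that for all $k$ and $t$ some odd girth suffices. Theirs is a finiteness argument, and the bound it produces grows faster than exponentially in $t$. We know of no earlier published bound which is polynomial in $t$.

For planar graphs, Klostermeyer and Zhang \cite{KZ} proved that sufficiently large odd girth forces a homomorphism to $C_{2k+1}$. Zhu \cite{Zhu} lowered the requirement to $8k-3$, and the flow theorem of Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} gives $6k+1$. That flow theorem is an ingredient of our proof. Dvo\v{r}\'ak and Pek\'arek \cite{DP} showed that toroidal graphs of odd girth at least seven are $3$-colorable.

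In higher genus, the results closest to Theorem~\ref{thm:genus} assume large \emph{edge-width}, meaning that all non-contractible cycles, even or odd, are long. Under this assumption Hutchinson \cite{Hut} proved that even-faced graphs on orientable surfaces are $3$-colorable. DeVos, Goddyn, Mohar, Vertigan and Zhu \cite{DGMVZ} developed a general duality between circular colorings and flows in this setting, and Bang, Dvo\v{r}\'ak, Heath and Lidick\'y \cite{BDHL} obtained edge-width bounds polynomial in the genus. As in \cite{DGMVZ,BDHL}, we handle the faces and the homology separately, and we use Tutte's method \cite{Tutte} of lifting modular flows. The exchange argument in Section~\ref{sec:cut} is of the kind used by Erickson and Har-Peled \cite{EHP} to study shortest cut graphs.

\subsection{Proof of Theorem~\ref{thm:tw}}\label{sec:deduce}

Since $16q+1=32k+17\le49k$ and $t+1\le2t$, Theorem~\ref{thm:extend} applies to $G$. Root a tree-decomposition of width at most $t$, and process its bags so that each bag comes after its parent. We define $\varphi$ so that it is tame on every bag.

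When a bag is reached, those of its vertices which already have values lie in the parent bag. Hence $\varphi$ is tame on them. The bag has at most $t+1$ vertices, so Theorem~\ref{thm:extend} extends $\varphi$ to the others, one at a time. Every edge lies in a bag, so the resulting map satisfies \eqref{eq:phase}. Lemma~\ref{lem:phase} completes the proof.\qed

\section{Preliminaries and Overview}\label{sec:prelim}

\subsection{Preliminary definitions}

\heading{Phase functions} We record the standard connection with odd cycles.

\begin{lemma}\label{lem:phase}
A graph has a phase function if and only if it has a homomorphism to $C_{2k+1}$.
\end{lemma}
\begin{proof}
Realize $C_{2k+1}$ on $\Z/q\Z$, two residues being adjacent when they differ by $k$ or $k+1$. If $c$ is a homomorphism then $2c$ is a phase function. Conversely, if $\varphi$ is a phase function then $\varphi/2\in\R/q\Z$ changes along each edge by an element of $[k,k+1]$. Hence $\lfloor\varphi/2\rfloor$ is a homomorphism.
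\end{proof}

\heading{Unions of balls} The odd girth of $G$ is used only through the next lemma.

\begin{lemma}\label{lem:balls}
Let $v_1,\dots,v_n$ be vertices of $G$ and let $r_1,\dots,r_n\ge0$ be integers. If the odd girth of $G$ is greater than $\sum_i(4r_i+1)$, then $Y:=\bigcup_iB(v_i,r_i)$ induces a bipartite graph.
\end{lemma}
\begin{proof}
Suppose not, and let $C$ be a shortest odd cycle in $G[Y]$. Distances along $C$ equal distances in $G[Y]$, since a shortcut together with one of the two arcs would form a shorter odd closed walk. Two vertices of $B(v_i,r_i)$ are joined in $G[Y]$ by a walk of length at most $2r_i$. Hence this ball contains at most $4r_i+1$ vertices of $C$, and $|C|\le\sum_i(4r_i+1)$, a contradiction.
\end{proof}

\heading{Signed graphs} A \emph{signed graph} is a graph $H$, possibly with loops and parallel edges, together with a map $\theta\colon E(H)\to\{0,1\}$. We write $\theta(\gamma)$ for the sum of $\theta$ along a walk $\gamma$, and call a closed walk \emph{$\theta$-odd} if this sum is odd. \emph{Switching} by a map $\sigma\colon V(H)\to\{0,1\}$ replaces $\theta(uv)$ by $\theta(uv)+\sigma(u)+\sigma(v)$ modulo $2$. It does not change which closed walks are $\theta$-odd. If a subgraph has no $\theta$-odd cycle, then we can switch so that $\theta$ vanishes on it.

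A \emph{phase function} on $(H,\theta)$ is a map $\varphi\colon V(H)\to\R/2q\Z$ with $\varphi(v)-\varphi(u)\in q\theta(e)+[-1,1]$ for every edge $e=uv$. For $\theta\equiv1$ this is \eqref{eq:phase}.

\heading{Forms} A \emph{form} is an antisymmetric function on oriented edges, with values in $\R$ or in $\R/2q\Z$. We write $\omega(P)$ for its sum over a walk or a $1$-chain $P$. Since $q\equiv-q\pmod{2q}$, we may regard $q\theta$ as a form with values in $\R/2q\Z$.

\begin{lemma}\label{lem:form}
Suppose that $\omega$ is a real form on $H$ such that every cycle $\gamma$ satisfies
\begin{equation}\label{eq:form}
\omega(\gamma)\equiv q\theta(\gamma)\pmod{2q}\qquad\text{and}\qquad|\omega(\gamma)|\le|\gamma|.
\end{equation}
Then $(H,\theta)$ has a phase function.
\end{lemma}
\begin{proof}
Give each oriented edge $e$ the weight $1+\omega(e)$. No closed walk has negative weight, so shortest paths provide a real function $\psi$ with $\psi(v)-\psi(u)\le1+\omega(e)$ whenever $e$ goes from $u$ to $v$. The form $\omega'(e):=\omega(e)-\psi(v)+\psi(u)$ is at least $-1$ in both orientations, so $|\omega'|\le1$. The form $q\theta+\omega'$ sums to zero modulo $2q$ on every cycle. It is therefore the gradient of a map $\varphi\colon V(H)\to\R/2q\Z$, which is a phase function.
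\end{proof}

\subsection{Reduction to signed graphs on surfaces}

Theorem~\ref{thm:genus} follows from the next statement.

\begin{theorem}\label{thm:signed}
Let $(H,\theta)$ be a signed graph which can be embedded in the orientable surface of genus $g$. Suppose that it has no $\theta$-odd cycle of length at most $M:=576qg+13q$. Then it has a phase function.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:genus} from Theorem~\ref{thm:signed}]
Let $Z$ be the set of deleted vertices and put $Y:=\bigcup_{z\in Z}B(z,q+1)$. Since $q\le3k$, the odd girth of $G$ is greater than $M+a(4q+5)$. By Lemma~\ref{lem:balls}, applied with additional balls of radius zero,
\begin{equation}\label{eq:YX}
G[Y\cup X]\text{ is bipartite for every set $X$ of at most $M$ vertices.}
\end{equation}
Let $\sigma\colon V(G)\to\{0,1\}$ be a proper coloring on $G[Y]$ and zero elsewhere. Put $\theta(uv):=1+\sigma(u)+\sigma(v)\bmod2$. Then $\theta$ vanishes on $G[Y]$, and a closed walk is $\theta$-odd exactly when its length is odd.

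Obtain $H$ from $G-Z$ by contracting each component $Q$ of $G[Y\setminus Z]$ to a vertex and discarding the edges inside it. The other edges keep their values of $\theta$. The graph $H$ embeds in the surface of genus $g$. A $\theta$-odd cycle of length at most $M$ in $H$ would give an odd closed walk contradicting \eqref{eq:YX}. Hence $(H,\theta)$ has a phase function $\varphi'$.

Choose a representative $c_Q\in[-q,q]$ of each value $\varphi'(Q)$. Define $\varphi_0:=\varphi'$ outside $Y$ and $\varphi_0:=0$ on $Z$. For $v\in Q$ put $s:=d(v,Z)-1$, and let $\varphi_0(v)$ be the point of $[-s,s]$ nearest to $c_Q$.

Along the edges of $G[Y]$, the function $\varphi_0$ changes by at most one. If $v\in Q$ has a neighbor outside $Y$, then $s=q$ and $\varphi_0(v)=c_Q$. Thus $\varphi_0$ is a phase function on $(G,\theta)$, and so $\varphi_0+q\sigma$ satisfies \eqref{eq:phase}. Lemma~\ref{lem:phase} gives the homomorphism.
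\end{proof}

\subsection{Proof overview}

Consider first Theorem~\ref{thm:extend}. The ball around the new vertex $x$ may join components of $W(h)$ whose $2$-colorings disagree. This can be repaired by exchanging the two colors on some components and adding $q$ to the heights there. Doing so enlarges the radii by $q$, which is harmless provided that the enlarged region is bipartite.

A region made of $t$ balls with radii of order $qt$ could have diameter of order $qt^2$. To avoid this loss we choose the heights as small as possible. A vertex can then have height of order $qn$ only if at least order $n$ nearby vertices of $S$ prevent it from being lowered. A covering argument shows that the whole region lies in balls whose radii sum to $O(qt)$.

For Theorem~\ref{thm:signed} we construct the form of Lemma~\ref{lem:form} as a sum $\omega_1+\omega_2$. The first term has the correct sums around the faces and is small on every edge. The second corrects the sums around non-contractible cycles. It may be large on some edges, but it must be small on average along every cycle. We arrange this by means of a shortest subgraph $K$ carrying the homology of the surface. The short branches of $K$ have only $O(qg)$ edges in total, so they need no correction. The long branches do, but a short path is affected by at most two of them.

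\section{Extension of Height Functions}\label{sec:extend}

In this section $G,S$ and $x$ are as in Theorem~\ref{thm:extend}, and $\varphi$ is a tame map on $S$. Among all height functions for $\varphi$, fix one, $(h,\sigma)$, which minimizes $\sum_{u\in S}|h(u)|$.

\subsection{Minimal height functions}

\begin{lemma}\label{lem:support}
For every $u\in S$ there is a set $T(u)\subseteq S$ containing $u$ such that
\begin{equation}\label{eq:T}
|h(u)|+d(u,v)\le q\big(2|T(u)|-1\big)\qquad\text{for all }v\in T(u).
\end{equation}
\end{lemma}
\begin{proof}
If $|h(u)|\le q$, take $T(u):=\{u\}$. Otherwise we may assume that $h(u)>q$, by the symmetry $(\varphi,h)\mapsto(-\varphi,-h)$. For distinct $v,w\in S$ write $v\to w$ if
\begin{equation}\label{eq:arc}
d(v,w)<h(w)-h(v)+2q .
\end{equation}
This says that lowering $h(v)$ by $2q$ would violate the Lipschitz condition between $v$ and $w$. Let $U$ consist of $u$ and all vertices reachable from it along such arcs.

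Suppose that $h>q$ throughout $U$, and lower $h$ by $2q$ on $U$. The new function is still $1$-Lipschitz, because no arc leaves $U$. It is unchanged modulo $2q$. Its absolute value has decreased on $U$, so the set $W(h)$ has not grown and $\sigma$ can be restricted to the new set. This contradicts the minimality of $h$.

Hence there is a path $u=v_0\to v_1\to\dots\to v_m$ of distinct vertices with $h(v_m)\le q$. Summing \eqref{eq:arc} along it gives
\[
h(u)+\sum_{i=0}^{m-1}d(v_i,v_{i+1})<q+2qm .
\]
Thus $T(u):=\{v_0,\dots,v_m\}$ satisfies \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:region}
The set
\[
W':=B(x,2q)\cup\bigcup_{u\in S}B\big(u,|h(u)|+2q\big)
\]
induces a bipartite graph.
\end{lemma}
\begin{proof}
For this proof only, put $h(x):=0$ and $T(x):=\{x\}$, so that \eqref{eq:T} holds on $S\cup\{x\}$. Write $n_u:=|T(u)|$. Go through $S\cup\{x\}$ in order of decreasing $n_u$, and select a vertex if its set is disjoint from the sets of the vertices selected before it. The set $J$ of selected vertices satisfies $\sum_{j\in J}n_j\le t+1$.

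For each $u\in S\cup\{x\}$ there are $j\in J$ with $n_j\ge n_u$ and a vertex $v\in T(u)\cap T(j)$. If $y\in B(u,|h(u)|+2q)$, then \eqref{eq:T} gives
\[
d(y,j)\le2q+|h(u)|+d(u,v)+d(v,j)\le2q+q(2n_u-1)+q(2n_j-1)\le4qn_j .
\]
Hence $W'\subseteq\bigcup_{j\in J}B(j,4qn_j)$. Since $\sum_{j\in J}(16qn_j+1)\le(16q+1)(t+1)$, Lemma~\ref{lem:balls} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extend}}

Let $\sigma'$ be a proper coloring of $G[W']$ with the colors $0,1$. On each component of $G[W(h)]$ it equals either $\sigma$ or $1-\sigma$. For $u\in S$ put
\[
h'(u):=\begin{cases}h(u)&\text{if }\sigma'(u)=\sigma(u),\\ h(u)+q&\text{otherwise.}\end{cases}
\]
Then $\varphi\equiv h'+q\sigma'\pmod{2q}$ on $S$, and
\begin{equation}\label{eq:inside}
B\big(u,|h'(u)|+q\big)\subseteq W'\qquad\text{for all }u\in S.
\end{equation}

We check that $h'$ is $1$-Lipschitz. If $u,v\in S$ lie in the same component of $G[W(h)]$, then $h'(u)-h'(v)=h(u)-h(v)$. Otherwise the balls $B(u,|h(u)|+q)$ and $B(v,|h(v)|+q)$ are disjoint, and so
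\[
d(u,v)>|h(u)|+|h(v)|+2q\ge|h'(u)-h'(v)| .
\]

It follows that the intervals $[h'(u)-d(u,x),\,h'(u)+d(u,x)]$, $u\in S$, meet pairwise, and hence have a common point. Let $h'(x)$ be the common point nearest to zero. It is an integer, and $h'$ is now $1$-Lipschitz on $S\cup\{x\}$.

If $h'(x)=0$ then $B(x,|h'(x)|+q)\subseteq W'$ by the definition of $W'$. Otherwise $h'(x)$ is an endpoint of one of the intervals, and $|h'(x)|=|h'(u)|-d(u,x)$ for the corresponding $u$. In that case the same inclusion follows from \eqref{eq:inside}.

Thus $W(h')\subseteq W'$. Put $\varphi(x):=h'(x)+q\sigma'(x)$ modulo $2q$. Then $h'$, with the restriction of $\sigma'$ to $W(h')$, is a height function for the extended map.\qed

\section{Shortest Cut Graphs}\label{sec:cut}

Let $H$ be a connected graph, cellularly embedded in the closed orientable surface $\Sigma$ of genus $g$. Signs play no role in this section. Among the connected subgraphs of $H$ for which the natural map $H_1(K;\R)\to H_1(\Sigma;\R)$ is onto, fix a subgraph $K$ with the fewest edges. If $g=0$, then $K$ is a single vertex.

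This map is also one-to-one. Indeed, an edge in the support of a null-homologous $1$-cycle of $K$ could be deleted without destroying connectivity or surjectivity. Hence $K$ has cycle rank $2g$. By minimality it has no vertex of degree one.

Split $K$ at its vertices of degree at least three into \emph{branches}. These are paths, possibly closed, whose internal vertices have degree two in $K$. When $g\ge1$, suppressing the vertices of degree two leaves $n$ vertices and $e$ edges with $e-n=2g-1$ and $2e\ge3n$. Thus there are at most $6g$ branches.

Fix an integer $r\ge1$. Call a branch \emph{long} if it has more than $3r$ edges, and let $K_0$ be the union of the other branches. Then
\begin{equation}\label{eq:K0}
|E(K_0)|\le18rg .
\end{equation}

\begin{lemma}\label{lem:disjoint}
Every cycle of $H-V(K)$ is an integer combination of face boundaries.
\end{lemma}
\begin{proof}
Such a cycle has intersection number zero with every cycle of $K$, and these span $H_1(\Sigma;\R)$. The intersection form is non-degenerate and $H_1(\Sigma;\Z)$ has no torsion. Hence the cycle is null-homologous over $\Z$.
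\end{proof}

The next lemma is the property of $K$ on which the linear bound rests.

\begin{lemma}\label{lem:short}
Let $P$ be a path of length at most $r$ between vertices $x,y$ of $K$, or a cycle of length at most $r$ through a vertex $x=y$ of $K$. Then there is a real $1$-chain $c$ in $K$ such that $P-c$ is a null-homologous $1$-cycle, and:
\begin{enumerate}
\item on the long branches, all coefficients of $c$ lie in $\{-1,0,1\}$;
\item $c$ vanishes on all but at most two of the long branches, and on all of them if $P$ is a cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $P$ at its vertices in $K$. Each part $Q$ is either an edge of $K$, or has no edge and no internal vertex in $K$. In the first case put $c_Q:=Q$. In the second, let $c_Q$ be the chain in $K$ for which $Q-c_Q$ is a null-homologous $1$-cycle. It exists because $K$ is connected and carries all of the homology. We claim that
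\begin{equation}\label{eq:exchange}
\text{the support of $c_Q$ contains at most $3|Q|$ edges of each branch.}
\end{equation}

Only the second case needs an argument. The ends of $Q$ divide each branch into at most three pieces, and $c_Q$ is constant along each piece. Suppose that it is non-zero on a piece $I$. Delete the edges and internal vertices of $I$ from $K\cup Q$.

The remaining graph is connected, since $I$ lies in the support of the $1$-cycle $Q-c_Q$. It still carries all of the homology, since any $1$-cycle of $K$ can be made to vanish on $I$ by adding a multiple of $Q-c_Q$. By the minimality of $K$ we get $|I|\le|Q|$, which proves \eqref{eq:exchange}.

Put $c:=\sum_Qc_Q$. By \eqref{eq:exchange}, its support contains at most $3r$ edges of each branch. So $c$ vanishes on some edge of every long branch.

The boundary of $c$ is $y-x$. Hence, as we move along a branch, the coefficient of $c$ increases by one on passing $x$, decreases by one on passing $y$, and is otherwise constant. If $x=y$ it does not change at all. Both assertions follow, since each of $x$ and $y$ is an internal vertex of at most one branch.
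\end{proof}

\section{Proof of the Surface Theorem}\label{sec:surface}

We now prove Theorem~\ref{thm:signed}. We may treat the components of $H$ separately, so assume that $H$ is connected. An embedding of minimum orientable genus is cellular. After decreasing $g$ if necessary, we may therefore assume that $H$ is cellularly embedded in the orientable surface $\Sigma$ of genus $g$.

Orient the face boundaries according to an orientation of $\Sigma$. Take $K$ and $K_0$ as in Section~\ref{sec:cut}, with $r:=32q$. By \eqref{eq:K0}, the graph $K_0$ has at most $576qg$ edges, so it has no $\theta$-odd cycle. Our goal is a form satisfying \eqref{eq:form}, a condition which is unaffected by switching. We may thus assume that $\theta$ vanishes on $K_0$.

\subsection{Sums around the faces}

We use the following result of \cite{LTWZ}, in which parallel edges are allowed.

\begin{theorem*}[Lov\'asz, Thomassen, Wu and Zhang]
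Let $p\ge3$ be odd. If every edge-cut of odd size in a graph has at least $3p-2$ edges, then the graph has an orientation in which the outdegree and the indegree of every vertex are congruent modulo $p$.
\end{theorem*}

\begin{lemma}\label{lem:faces}
There is a real form $\omega_1$ which vanishes on $K_0$, satisfies $|\omega_1|\le1/2$, and satisfies $\omega_1(\partial F)\equiv q\theta(\partial F)\pmod{2q}$ for every face $F$.
\end{lemma}
\begin{proof}
Put $p:=4q+1$. Define a graph $D$ whose vertices are the faces of $H$. For each edge $e\notin E(K_0)$ which separates two distinct faces, join these faces by one edge if $\theta(e)=1$, and by two parallel edges if $\theta(e)=0$.

Let $A$ be a set of faces, and let $E_A$ be the set of edges of $H$ which separate $A$ from the other faces. The set $E_A$ is a union of edge-disjoint cycles. The cut of $D$ defined by $A$ has size congruent to $\sum_{e\in E_A}\theta(e)$ modulo $2$, and its size is at least $|E_A\setminus E(K_0)|$. If this size were odd and less than $3p-2$, then $E_A$ would contain a $\theta$-odd cycle of length at most $576qg+12q\le M$. Hence the theorem above applies to $D$, and we fix the orientation which it provides.

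For an oriented edge $e$, let $\omega_1(e)$ be $q/p$ times the net number of the corresponding edges of $D$ which are directed from the face on its left to the face on its right. Then $\omega_1$ vanishes on $K_0$, and $|\omega_1|\le2q/p\le1/2$.

The outdegree minus the indegree of a face $F$ equals $pm$ for an integer $m$. As $p$ is odd, we have $m\equiv\deg_D(F)\equiv\theta(\partial F)\pmod2$. Since $\omega_1(\partial F)=qm$, the lemma follows.
\end{proof}

\subsection{Sums around all cycles}

Put $\beta:=q\theta-\omega_1$, a form with values in $\R/2q\Z$. It vanishes on $K_0$ and sums to zero around every face.

\begin{lemma}\label{lem:periods}
There is a real form $\omega_2$ such that every cycle $\gamma$ satisfies $\omega_2(\gamma)\equiv\beta(\gamma)\pmod{2q}$ and $|\omega_2(\gamma)|\le|\gamma|/2$.
\end{lemma}
\begin{proof}
Mark one edge in each long branch. Let $L$ be the disjoint union of $H-V(K)$ and of the graph obtained from $K$ by deleting the marked edges. Every cycle of $L$ lies in $K_0$ or in $H-V(K)$. By Lemma~\ref{lem:disjoint}, the form $\beta$ sums to zero on all of these cycles. After subtracting a gradient, which changes no sums over cycles, we may assume that $\beta$ vanishes on the edges of $L$.

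\heading{Lifting to the reals} Fix an orientation of each edge, and write $\beta(e)\equiv2q\,b(e)$ with $b(e)\in[0,1)$. Let $A$ be the matrix whose rows are the face boundaries. Because $\Sigma$ is orientable, each column of $A$ is zero or has one entry $1$ and one entry $-1$. So $A$ is totally unimodular.

The vector $Ab$ is integral, since $\beta$ sums to zero around the faces. The system
\[
An=Ab,\qquad0\le n(e)\le\lceil b(e)\rceil\quad\text{for all }e
\]
has the real solution $n=b$, and hence has an integer solution $n$. Put $\omega_2:=2q(b-n)$. This form is congruent to $\beta$ on every edge, vanishes on $L$, and satisfies $|\omega_2|<2q$. Its sum around every face is exactly zero, so it vanishes on every null-homologous real $1$-cycle.

\heading{Short paths} Let $P$ be a path of length at most $r$. We claim that
\begin{equation}\label{eq:path}
|\omega_2(P)|\le8q .
\end{equation}
If $P$ avoids $K$, then it lies in $L$ and the sum is zero. Otherwise let $P'$ be the part of $P$ between its first and last vertices in $K$. At most two edges of $P$ outside $P'$ do not belong to $L$, and they contribute at most $4q$.

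We have $\omega_2(P')=\omega_2(c)$, where $c$ is the chain given by Lemma~\ref{lem:short} for $P'$. Within $K$, the form $\omega_2$ is supported on the marked edges. The chain $c$ is non-zero on at most two of these, with coefficients $\pm1$. Thus $|\omega_2(P')|\le4q$, which proves \eqref{eq:path}.

\heading{Cycles} Let $\gamma$ be a cycle of length at most $r$. If it avoids $K$, then it lies in $L$. If it meets $K$, then by Lemma~\ref{lem:short} it is homologous to a chain in $K_0$. In both cases $\omega_2(\gamma)=0$.

A longer cycle can be cut into at most $2|\gamma|/r$ paths of length at most $r$. Then \eqref{eq:path} gives $|\omega_2(\gamma)|\le16q|\gamma|/r=|\gamma|/2$.
\end{proof}

By Lemmas~\ref{lem:faces} and~\ref{lem:periods}, the form $\omega_1+\omega_2$ satisfies \eqref{eq:form}. Theorem~\ref{thm:signed} now follows from Lemma~\ref{lem:form}.\qed

\section{Optimality of the bounds}\label{sec:opt}

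In this section we prove Proposition~\ref{prop:lower}. Put $s:=(m-1)/2$. The generalized Mycielski graph $M_m$ has the vertices $(i,j)$, where $i\in\Z/m\Z$ and $0\le j<s$, and one further vertex $z$. We call $j$ the level of $(i,j)$, and place $z$ on level $s$. The edges are of three kinds:
\begin{itemize}
\item the \emph{base edges}, which join $(i,0)$ to $(i+1,0)$;
\item the edges joining $(i,j)$ to $(i\pm1,j+1)$, for $j<s-1$;
\item the edges joining $z$ to all vertices of level $s-1$.
\end{itemize}
It is known that $M_m$ is not $3$-colorable \cite{NT,Youngs}.

An odd cycle which avoids $z$ projects to an odd closed walk in $C_m$. An odd cycle through $z$ must use a base edge, so it has length at least $2s+1$. Hence the odd girth of $M_m$ is $m$.

The unions of two consecutive levels form a path-decomposition, so the treewidth is less than $2m$. Without the base edges the graph is planar. To see this, draw $(i,j)$ on a cylinder at height $j$, and at the position in $\Z/2m\Z$ which is congruent to $i$ modulo $m$ and to $j$ modulo $2$. Then cap the cylinder with $z$. It follows that deleting the $m$ vertices of level $0$ leaves a planar graph. Since adding an edge raises the orientable genus by at most one, the genus of $M_m$ is at most $m$.

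Let $\ell$ be the largest odd integer with $\ell\le q/3$. Then $q\le3\ell+4\le7\ell$. Replace each edge of $M_m$ by a path of length $\ell$. This preserves the bounds on the treewidth, the genus and the number of deleted vertices. The odd girth becomes $m\ell\ge mq/7\ge km/4$.

Suppose that the new graph has a phase function $\varphi$. As $\ell$ is odd, the values of $\varphi$ at the ends of each original edge differ by an element of $q+[-q/3,q/3]$ modulo $2q$. Thus $3\varphi/q$ satisfies \eqref{eq:phase} on $M_m$ with $3$ in place of $q$. By Lemma~\ref{lem:phase}, the graph $M_m$ is then $3$-colorable, a contradiction.\qed

\section{Remarks and Open Problems}

\begin{enumerate}
\item (Constants) We have determined the thresholds only up to absolute constant factors, and have not tried to optimize these. Let $f(t)$ be the largest odd girth of a graph of treewidth at most $t$ which is not $3$-colorable. Does $f(t)/t$ converge, and if so, to what limit? The same question may be asked for the orientable genus.

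\item (A common generalization) Suppose that $G$ has a tree-decomposition in which every torso has orientable genus at most $g$ after deleting at most $a$ vertices. Does odd girth of order $k(g+a+1)$ force a homomorphism to $C_{2k+1}$? A positive answer would contain both of our theorems, apart from the constants.

\item (Contractible odd cycles) Theorem~\ref{thm:genus} requires all odd cycles to have length of order $kg$, whereas in the plane length of order $k$ suffices. We do not know whether it is enough to require length of order $kg$ from the non-contractible odd cycles, and length of order $k$ from the contractible ones.
\end{enumerate}

\end{document}
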